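\documentclass[a4paper, reqno, 12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\BG}{\mathbb G}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BS}{\mathbb S}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CB}{\mathcal B}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CY}{\mathcal Y}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\sfK}{\mathsf K}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Irr}{Irr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Components of Lusztig varieties]{Irreducible components of Lusztig varieties for regular elements}
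\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the irreducible components of the Lusztig variety attached to any Weyl group element and any regular element of a connected reductive group, in all characteristics and for all diagram automorphisms. He and La stated that this variety is irreducible whenever the Weyl group element $w$ has full support. We show that this fails in every untwisted simple type other than $A$, and we prove the exact statement. For a simple group and $w$ of full support, the variety is irreducible as soon as the Bruhat interval below $w$ meets an elliptic class other than the Coxeter class. Otherwise its components form a torsor under a component group of the centralizer.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $\sfK$ of characteristic $p\geq 0$. Fix a pinning of $G$, with Borel subgroup $B=TU$, and an automorphism $\delta$ of $G$ preserving it. We write $\Phi$ for the root system, $W$ for the Weyl group, $\BS$ for its simple reflections, $w_0$ for its longest element, and $\dot w$ for a lift of $w\in W$ to $N_G(T)$. The \emph{$\delta$-support} $\supp_\delta(w)$ is the union of the $\delta$-orbits in $\BS$ that meet a reduced word for $w$. The number of $\delta$-orbits in $\BS$ is denoted by $r$, and the set of irreducible components of a variety $X$ by $\Irr X$.

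For $h\in G$, put $Z_{G,\delta}(h)=\{g\in G\colon gh\delta(g)^{-1}=h\}$. We say that $h$ is \emph{$\delta$-regular} if this group has the least possible dimension, which is $\dim T^\delta$. We study the Lusztig varieties
$$\CY_{w,h,\delta}=\{gB\in G/B\colon g^{-1}h\delta(g)\in B\dot wB\}$$
for $\delta$-regular $h$. They go back to \cite{Lus79}, and they underlie the construction of character sheaves in \cite{Lus85}.

For $\delta=1$, Kim \cite[Theorem 4.5, Proposition 5.6]{Kim20} found the number of irreducible components when $h$ is regular semisimple, and when $h$ is regular unipotent and the characteristic is good. He and La \cite[Proposition 3.3]{HLa25} showed that a regular $\delta$-conjugacy class has irreducible intersection with $B\dot wB$ if $\supp_\delta(w)=\BS$. Their main theorem \cite[Theorem 1.1]{HLa25} asserts that $\CY_{w,h,\delta}$ is then irreducible as well. This assertion is not correct.

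\begin{example}\label{ex:Sp4}
Let $p\neq2$, $\delta=1$ and $G=\mathrm{Sp}_4$, with symplectic basis $e_1,f_1,e_2,f_2$, so that $\omega(e_i,f_i)=1$. Define $h$ by
$$he_1=e_1,\qquad hf_1=e_1+f_1,\qquad he_2=-e_2,\qquad hf_2=-e_2-f_2.$$
Its centralizer is $\{\pm1\}^2\times\BG_a^2$, so $h$ is regular. View $G/B$ as the variety of isotropic flags $L_1\subset L_2$. Let $w=ss'$, where the simple reflection $s$ changes $L_2$ and $s'$ changes $L_1$. A flag lies in $\CY_{w,h,1}$ if and only if $L_1\subset hL_2$, $L_1\neq hL_1$ and $L_2\ne hL_2$. For $L_1=\sfK v$, this means that $L_2=\sfK v+\sfK h^{-1}v$, $\omega(v,hv)=0$ and $\omega(v,h^2v)\neq0$. If $a,b$ are the coefficients of $f_1,f_2$ in $v$, then
$$\omega(v,hv)=b^2-a^2,\qquad \omega(v,h^2v)=-2(a^2+b^2).$$
So $\CY_{w,h,1}$ is the disjoint union of the two affine planes $\{a=\pm b\neq0\}$ in $\mathbb P^3$.
\end{example}

The gap is in the proof of \cite[Theorem 4.3]{HLa25}, where the leading coefficients $b_i$ of certain point counts are taken to be positive. They count only the Frobenius-stable components, and they can vanish.

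The correct answer involves one invariant of $h$ and one of $w$. Let $G_{\rm sc}$ be the simply connected cover of the derived group of $G$, and let $h'\in G_{\rm sc}$ have the same image as $h$ in the adjoint group. The finite group
$$A(h)=Z_{G_{\rm sc},\delta}(h')\big/Z_{G_{\rm sc},\delta}(h')^\circ\, Z(G_{\rm sc})^\delta$$
is independent of the choice of $h'$. Next, recall that $x\in W$ is \emph{$\delta$-elliptic} if all its $\delta$-conjugates $vx\delta(v)^{-1}$ have $\delta$-support $\BS$. A \emph{twisted Coxeter element} is a product of $r$ simple reflections, one from each $\delta$-orbit. We call an element $w$ with $\supp_\delta(w)=\BS$ \emph{thin} if every $\delta$-elliptic $x\leq w$ (in the Bruhat order) is $\delta$-conjugate to a twisted Coxeter element. In type $C_2$, for instance, $w_0$ is the only element of full support that is not thin. Lemma \ref{lem:terminal} gives an algorithm that decides thinness.

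We can now state our main theorem.

\begin{theorem}\label{thm:intro}
Assume that $\delta$ permutes the connected components of the Dynkin diagram transitively. Let $h\in G$ be $\delta$-regular and let $w\in W$ have $\delta$-support $\BS$.
\begin{enumerate}
\item If $w$ is not thin, then $\CY_{w,h,\delta}$ is irreducible.
\item If $w$ is thin, then $A(h)$ acts simply transitively on $\Irr\CY_{w,h,\delta}$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:general} removes the assumptions on $\delta$ and on the support, and so counts the components for every $w$ and every $\delta$-regular $h$. For $\delta=1$ in good characteristic, Corollary \ref{cor:split} expresses the count in terms of root systems and contains both of Kim's cases. In type $E_8$ and characteristic $0$, a Coxeter element gives every number of components from $1$ to $6$.

The main point is part (1). After a reduction to elements of minimal length, the components of $\CY_{w,h,\delta}$ define a Galois cover of an open subset of an affine space. When $w$ is not thin, we show that the family of Lusztig varieties extends smoothly, with nonempty fibers, over the generic point of each boundary divisor. The cover is therefore \'etale on the whole affine space, and a contracting $\BG_m$-action makes it trivial. The argument uses neither point counting nor a case-by-case analysis.

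The statement of He and La is quoted in \cite{He25}, where orbits of a centralizer on irreducible components are counted. We have not examined the arguments there, but we note that $Z_{G,\delta}(h)$ does act transitively on $\Irr\CY_{w,h,\delta}$ when $\supp_\delta(w)=\BS$.

\section{Galleries and pure dimensionality}\label{sec:galleries}

Replacing $(G,h)$ by $(G_{\rm sc},h')$ affects neither the Lusztig varieties nor regularity. So we assume that $G$ is semisimple and simply connected unless stated otherwise. Then $\delta$ has finite order. It permutes the simple coroots, which form a basis of $X_*(T)$, so $T^\delta$ is a torus of dimension $r$. The sum $2\rho^\vee$ of the positive coroots is a cocharacter of $T^\delta$.

We work in $G\rtimes\langle\delta\rangle$. For $y=h\delta$ we have $Z_G(y)=Z_{G,\delta}(h)$, and we call $y$ \emph{regular} if $h$ is $\delta$-regular. Every automorphism of a connected linear algebraic group stabilizes a Borel subgroup \cite[Theorem 7.2]{Ste68}. Hence every $y\in G\delta$ is $G$-conjugate to an element of
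$$V=tU\delta$$
for some $t\in T$. This is an affine space of dimension $N=\dim U$, on which the connected group $H=T^\delta U$ acts by conjugation.

\begin{lemma}\label{lem:orbit}
Let $y\in V$ be regular. Then the $H$-orbit of $y$ is open in $V$, and its stabilizer is $Z_B(y)$. This group is commutative of dimension $r$.
\end{lemma}

\begin{proof}
For any $y'\in B\delta$, reduction modulo $U$ shows that $Z_B(y')\subseteq H$ and that the $H$-orbit of $y'$ lies in $Uy'$. As $\dim H=N+r$, we get $\dim Z_B(y')\geq r$, with equality if and only if the orbit is open in $Uy'$. Equality holds for $y$ since $\dim Z_G(y)=r$.

Let $R\subseteq B\delta$ be the open set on which equality holds, and let
$$C=\{(y',b_1,b_2)\in R\times H\times H\colon b_1,b_2\in Z_B(y')\}.$$
The commutators of $b_1,b_2$ with $y'$ lie in $U$, so $C$ is defined by $2N$ equations and its irreducible components have dimension at least $\dim R+2r$. The fibers of $C\to R$ have dimension $2r$, so every component dominates $R$.

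Let $m$ be the order of $\delta$. For $y'\in\tau U\delta$ with $\tau\in T$, we have $y'^m\in\tau' U$, where $\tau'=\tau\delta(\tau)\cdots\delta^{m-1}(\tau)$. For general $\tau$ no root is trivial on $\tau'$, as one sees by taking $\tau$ in the image of $2\rho^\vee$. Then $y'^m$ is $B$-conjugate to $\tau'$, and $Z_B(y')$ lies in the torus $Z_B(y'^m)$. Thus $b_1b_2=b_2b_1$ on a dense subset of $C$, hence on all of $C$.
\end{proof}

Let $\CB$ be the variety of Borel subgroups of $G$. A \emph{word} is a sequence $\beta=(s_1,\dots,s_n)$ in $\BS$, and $\supp_\delta(\beta)$ is the union of the $\delta$-orbits of its letters. A \emph{gallery of type $\beta$} is a sequence $B_\bullet=(B_0,\dots,B_n)$ in $\CB$ such that $(B_{j-1},B_j)$ is in relative position $s_j$ for all $j$. In a \emph{weak gallery} we also allow $B_{j-1}=B_j$. Put
$$\CY_\beta=\{(y,B_\bullet)\colon y\in G\delta,\ B_\bullet\text{ is a gallery of type }\beta,\ B_n={}^yB_0\}.$$
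Let $\pi_\beta\colon\CY_\beta\to G\delta$ be the projection and $\CY_{\beta,y}$ its fiber over $y$. If $\beta$ is a reduced word for $w$, then two Borel subgroups in relative position $w$ are joined by a unique gallery of type $\beta$, so $\CY_{\beta,h\delta}\cong\CY_{w,h,\delta}$.

Let $\CZ_\beta=\pi_\beta^{-1}(V)$, and define $\overline\CZ_\beta$ in the same way using weak galleries. Then $\overline\CZ_\beta$ is the disjoint union of the $\CZ_{\beta'}$ over the $2^n$ subwords $\beta'$ of $\beta$, and $\CZ_\beta$ is open in it. Note that
\begin{equation}\label{eq:constant}
(y,B,\dots,B)\in\overline\CZ_\beta\qquad\text{for all }y\in V.
\end{equation}

\begin{lemma}\label{lem:total}
Let $\beta$ be a word of length $n$.
\begin{enumerate}
\item $\overline\CZ_\beta$ has pure dimension $N+n$, and $\CZ_\beta$ is dense in it.
\item If $\supp_\delta(\beta)=\BS$, then $\overline\CZ_\beta$ is irreducible.
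\item If $v\in W^\delta$ satisfies $vs<v$ for every letter $s$ of $\beta$, then $\CZ_\beta$ has a point with $B_0={}^{\dot v}B$.
\end{enumerate}
\end{lemma}

\begin{remark}
The decomposition in the proof is of the kind introduced by Deodhar \cite{Deo85}. It is a geometric form of the Hecke algebra computation in \cite[Lemma 8.6]{DM06} and \cite[\S3]{HLa25}.
\end{remark}

\begin{proof}
Let $\CB_v$ be the $U$-orbit of ${}^{\dot v}B$. For $B'\in\CB_v$ and $s\in\BS$, the Borel subgroups in relative position $s$ to $B'$ form an affine line. If $vs>v$, this line lies in $\CB_{vs}$. If $vs<v$, one of its points lies in $\CB_{vs}$ and the others lie in $\CB_v$. For $\mathbf v=(v_0,\dots,v_n)\in W^{n+1}$, let $X(\mathbf v)$ be the variety of galleries of type $\beta$ with $B_j\in\CB_{v_j}$ for all $j$. If it is nonempty, it is an iterated bundle over $\CB_{v_0}$ whose fibers are $\mathbb A^1$, $\BG_m$ or a point. It is then irreducible of dimension $\ell(v_0)+n-d(\mathbf v)$, where $d(\mathbf v)=|\{j\colon v_j<v_{j-1}\}|$.

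Let $\CZ(\mathbf v)\subseteq\CZ_\beta$ be the preimage of $X(\mathbf v)$. Elements of $V$ map $\CB_{v_0}$ to $\CB_{\delta(v_0)}$, so $\CZ(\mathbf v)$ is empty unless $v_n=\delta(v_0)$. In that case $\CZ(\mathbf v)\to X(\mathbf v)$ is surjective, and its fibers are cosets of stabilizers in $U$, of dimension $N-\ell(v_0)$. Taking $\mathbf v=(v,\dots,v)$ gives (3). We also see that a nonempty $\CZ(\mathbf v)$ has dimension $N+n-d(\mathbf v)$. Hence $\dim\CZ_\beta\leq N+n$, and the same bound for subwords gives $\dim(\overline\CZ_\beta\setminus\CZ_\beta)<N+n$.

The weak galleries of type $\beta$ form a smooth irreducible variety of dimension $N+n$. In its product with $V$, the subvariety $\overline\CZ_\beta$ is the preimage of the diagonal under a map to $\CB\times\CB$. So its components have dimension at least $N+n$, and (1) follows.

Suppose that $\CZ(\mathbf v)\neq\emptyset$ and $d(\mathbf v)=0$. Since $\ell(v_n)=\ell(v_0)$, we have $\mathbf v=(v,\dots,v)$ with $\delta(v)=v$ and $vs<v$ for all letters $s$ of $\beta$, hence for all $s\in\supp_\delta(\beta)$. In the situation of (2) this forces $v=w_0$. Then $\CZ(\mathbf v)\cong X(\mathbf v)$ is irreducible, and it is the only piece of dimension $N+n$. This proves (2).
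\end{proof}

\begin{lemma}\label{lem:fiber}
Let $\beta$ be a word of length $n$ and let $y\in V$ be regular. Then $\CY_{\beta,y}$ is nonempty of pure dimension $n$. If $\supp_\delta(\beta)=\BS$, then $Z_B(y)$ acts transitively on $\Irr\CY_{\beta,y}$.
\end{lemma}

\begin{remark}
For reduced words, this is essentially \cite[Lemma 2.1 and Proposition 3.3]{HLa25}.
\end{remark}

\begin{proof}
Let $\Omega$ be the $H$-orbit of $y$. Its preimage in $\overline\CZ_\beta$ is open, and nonempty by \eqref{eq:constant}. By Lemma \ref{lem:total}(1), $\pi_\beta^{-1}(\Omega)$ is nonempty of pure dimension $N+n$. The action map $a\colon H\times\CY_{\beta,y}\to\pi_\beta^{-1}(\Omega)$ is a base change of the orbit map $H\to\Omega$. So it is faithfully flat of relative dimension $r$, and in particular open. This gives the first claim.

Let $Y_1,Y_2\in\Irr\CY_{\beta,y}$, and let $Y_i^\circ$ be the set of points of $Y_i$ lying on no other component. If $\supp_\delta(\beta)=\BS$, the open sets $a(H\times Y_i^\circ)$ meet, by Lemma \ref{lem:total}(2). So some $z\in Z_B(y)$ maps a point of $Y_1^\circ$ into $Y_2^\circ$, and $zY_1=Y_2$.
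\end{proof}

\section{Reduction to minimal length elements}\label{sec:reduction}

\begin{definition}
We write $\beta\rightsquigarrow\beta'$ if $\beta'$ is obtained from $\beta$ by a sequence of the following moves:
\begin{itemize}
\item[(M1)] a braid move;
\item[(M2)] the shift $(s_1,\dots,s_n)\mapsto(s_2,\dots,s_n,\delta(s_1))$, or its inverse;
\item[(M3)] the replacement of two adjacent equal letters $s,s$ by one letter $s$.
\end{itemize}
Let $\CE(\beta)$ be the set of $\delta$-conjugacy classes of $W$ that contain the product of some subword of $\beta$.
\end{definition}

\begin{lemma}\label{lem:moves}
Suppose $\beta\rightsquigarrow\beta'$. Then $\supp_\delta(\beta)=\supp_\delta(\beta')$ and $\CE(\beta)=\CE(\beta')$. For regular $y\in G\delta$, there is a $Z_G(y)$-equivariant bijection $\Irr\CY_{\beta,y}\cong\Irr\CY_{\beta',y}$.
\end{lemma}

\begin{remark}
This is the reduction method of Deligne and Lusztig \cite[proof of Theorem 1.6]{DL76}. Up to sign, the moves are the relations in the cocenter of the $0$-Hecke algebra, which He \cite{He15} described in terms of minimal length elements and the Bruhat order.
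\end{remark}

\begin{proof}
It suffices to treat one move. The claim on supports is clear. The subwords of either side of a braid relation give all elements of the corresponding dihedral group, and the subwords of $(s,s)$ and of $(s)$ both give $\{1,s\}$. The shift replaces a product $s_1x$ by its $\delta$-conjugate $x\delta(s_1)$. Hence $\CE(\beta)=\CE(\beta')$.

For (M1), the uniqueness of galleries of reduced type gives $\CY_{\beta,y}\cong\CY_{\beta',y}$. For (M2), use the isomorphism $B_\bullet\mapsto(B_1,\dots,B_n,{}^yB_1)$. For (M3), let $s_j=s_{j+1}$, and let $\beta''$ be $\beta$ with both letters removed. The closed subset $\{B_{j-1}=B_{j+1}\}$ of $\CY_{\beta,y}$ is an $\mathbb A^1$-bundle over $\CY_{\beta'',y}$. By Lemma \ref{lem:fiber} it has dimension $n-1$ and its complement is dense. Forgetting $B_j$ makes this complement a $\BG_m$-bundle over $\CY_{\beta',y}$. All these maps are $Z_G(y)$-equivariant.
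\end{proof}

Write $w\to w'$ if $w'$ is reached from $w$ by steps $x\mapsto sx\delta(s)$, with $s\in\BS$, none of which increases the length. Let $\mathcal O$ be a $\delta$-conjugacy class of $W$ and $\mathcal O_{\min}$ its set of elements of minimal length. We use the following results of Geck, Pfeiffer, Michel, Kim and He \cite{GP00,GM97,GKP00,He07}.
\begin{itemize}
\item[(a)] For each $w\in\mathcal O$ there is $x\in\mathcal O_{\min}$ with $w\to x$ \cite[Theorem 3.1]{HN12}.
\item[(b)] If some $x\in\mathcal O_{\min}$ has $\delta$-support $\BS$, then $\mathcal O$ is $\delta$-elliptic \cite[\S7]{He07}.
\item[(c)] If $\mathcal O$ is $\delta$-elliptic, then $x\to x'$ for all $x,x'\in\mathcal O_{\min}$ \cite[Corollary 4.3]{HN12}.
\item[(d)] If $\mathcal O$ is $\delta$-elliptic, then some $x\in\mathcal O_{\min}$ has a reduced word $\beta$ with the following property \cite[\S5]{HN12}. For some $d\geq1$, the concatenation $\beta\,\delta(\beta)\cdots\delta^{d-1}(\beta)$ can be changed by braid moves into a word that begins with a reduced word for $w_0$.
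\end{itemize}
We call a word $\beta$ as in (d) \emph{terminal}. It has $\delta$-support $\BS$, so its length is at least $r$.

\begin{lemma}\label{lem:terminal}
If $\supp_\delta(\beta)=\BS$, then $\beta\rightsquigarrow\beta'$ for some terminal word $\beta'$. If $\beta$ is a reduced word for $w$, then such a $\beta'$ has length $r$ if and only if $w$ is thin.
\end{lemma}

\begin{proof}
We may assume that no sequence of moves shortens $\beta$. A nonreduced word acquires two adjacent equal letters after braid moves, so $\beta$ is a reduced word for some $x\in W$. Let $x'=sx\delta(s)\neq x$. If $\ell(x')=\ell(x)-2$, then $x$ has a reduced word $(s,\dots,\delta(s))$, which is shortened by (M2) and (M3). So this case does not occur. If $\ell(x')=\ell(x)$, then $sx<x$ or $x\delta(s)<x$, and (M1) and (M2) turn $\beta$ into a reduced word for $x'$. The first claim now follows from (a)--(d).

Now let $\beta$ be a reduced word for $w$, and let $x$ be the product of $\beta'$. Then $\CE(\beta')=\CE(\beta)$ is the set of classes that meet $\{v\in W\colon v\leq w\}$. If $\ell(x)=r$, then $x$ is a twisted Coxeter element and no proper subword of $\beta'$ has $\delta$-support $\BS$, so $w$ is thin. If $\ell(x)>r$, then the class of $x$ is $\delta$-elliptic, lies in $\CE(\beta')$, and has no element of length $r$. So $w$ is not thin.
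\end{proof}

\begin{lemma}\label{lem:smooth}
Let $\beta$ be a terminal word.
\begin{enumerate}
\item If $(y,B_\bullet)\in\CY_\beta$, then $Z_G(y)\cap B_0$ has no nontrivial unipotent element.
\item The morphism $\pi_\beta\colon\CY_\beta\to G\delta$ is smooth.
\end{enumerate}
\end{lemma}

\begin{remark}
Part (1) is due to Lusztig \cite[Theorem 0.3(b)]{Lus11}, and we use his argument for both parts. Part (2) is close to the transversality properties of the cross sections in \cite{Sev11,HLu12}. We give a proof because we need it in every characteristic.
\end{remark}

\begin{proof}
Call $\Sigma\subseteq\CB$ \emph{convex} if it contains every gallery of reduced type whose two ends lie in $\Sigma$. Let $(y,B_\bullet)\in\CY_\beta$, and suppose that a convex set $\Sigma$ contains ${}^{y^i}B_0$ for all $i\geq0$. Then $\Sigma$ contains a gallery of type $\beta\,\delta(\beta)\cdots\delta^{d-1}(\beta)$. By convexity this property survives braid moves on the type. So by (d), $\Sigma$ contains two opposite Borel subgroups.

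(1) Let $u\in Z_G(y)\cap B_0$. The set of Borel subgroups normalized by $u$ is convex, by the uniqueness of galleries of reduced type, and it contains all ${}^{y^i}B_0$. So $u$ lies in two opposite Borel subgroups and is semisimple.

(2) Let $x$ be the product of $\beta$. Then $\CY_\beta\cong G\times^B(B\dot xB\delta)$. By equivariance, it suffices to show that the conjugation map $G\times B\dot xB\delta\to G\delta$ has surjective differential at each point $(1,y)$. We have $B\dot xB\delta=ByB$. So, after right translation by $y^{-1}$, the image of the differential contains $(1-\operatorname{Ad}y)\mathfrak g+\operatorname{Lie}B$, where $\mathfrak g=\operatorname{Lie}G$.

Let $\xi\in\mathfrak g^*$ vanish on this image, and let $\Sigma$ be the set of $B'\in\CB$ with $\xi(\operatorname{Lie}B')=0$. Since $\xi$ is $y$-invariant, $\Sigma$ contains all ${}^{y^i}B$. It is convex, because $v\Phi^+\subseteq\Phi^+\cup vv'\Phi^+$ whenever $\ell(vv')=\ell(v)+\ell(v')$. So $\Sigma$ contains two opposite Borel subgroups, and $\xi=0$.
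\end{proof}

\section{Main theorem}\label{sec:main}

We begin with terminal words of length $r$.

\begin{proposition}\label{prop:coxeter}
Let $\beta$ be a terminal word of length $r$ and let $y=h\delta$ be regular. Then $A(h)$ acts simply transitively on $\Irr\CY_{\beta,y}$.
\end{proposition}

\begin{remark}
This is known in substance. For $\delta=1$ it can be deduced from Steinberg's cross section \cite{Ste65}. See also \cite{Lus12} for unipotent $h$, and \cite{Lus11,HLu12} for general $\delta$.
\end{remark}

\begin{proof}
Let $\beta=(s_1,\dots,s_r)$ and $c=s_1\cdots s_r$, and let $\alpha_i$ be the simple root of $s_i$. We first show that every $\tau\in T$ with $c^{-1}(\tau)=\delta(\tau)$ lies in $Z(G)^\delta$. Let $\lambda_i$ be the sum of the fundamental weights over the $\delta$-orbit of $s_i$. Since $\lambda_i$ is $\delta$-invariant, the character
$$\lambda_i-c\lambda_i=s_1\cdots s_{i-1}\alpha_i\in\alpha_i+\BZ\alpha_1+\dots+\BZ\alpha_{i-1}$$
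is trivial on $\tau$. By induction $\alpha_i(\tau)=1$ for all $i$. So $\tau$ is fixed by $c$, hence by $\delta$, and all simple roots are trivial on $\tau$.

Next we show that $Z_G(y)/Z(G)^\delta$ acts freely on the points of $\CY_{\beta,y}$. Let $b\in Z_G(y)$ fix $B_\bullet$. After conjugation, $B_0=B$ and $y\in U\tau'\dot cU\delta$ with $\tau'\in T$. Write $b=\tau u$ with $\tau\in T$ and $u\in U$. The uniqueness in the Bruhat decomposition gives $\tau\tau'\dot c\,\delta(\tau)^{-1}=\tau'\dot c$, so $\tau\in Z(G)^\delta$ by the first step. Then $u$ commutes with $y$, and $u=1$ by Lemma \ref{lem:smooth}(1).

All $Z_G(y)^\circ$-orbits on $\CY_{\beta,y}$ therefore have dimension $r$, and so they are closed. By Lemma \ref{lem:fiber} they are the irreducible components, and $Z_G(y)$ permutes them transitively. By freeness, each has stabilizer $Z_G(y)^\circ Z(G)^\delta$.
\end{proof}

The next lemma is what distinguishes longer words from Coxeter words.

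\begin{lemma}\label{lem:divisor}
Assume that $\delta$ is transitive on the components of the Dynkin diagram. Let $\beta$ be a word of length $n>r$ with $\supp_\delta(\beta)=\BS$. Then the image of $\CZ_\beta\to V$ meets every $T^\delta$-stable irreducible hypersurface $D\subset V$.
\end{lemma}

\begin{proof}
Some $\delta$-orbit $O\subseteq\BS$ contains at least two of the letters of $\beta$, counted with multiplicity. Let $J=\BS\setminus O$, and let $\beta'$ be the subword of $\beta$ formed by the letters in $J$. We first find a point of $\CZ_{\beta'}$ over $D$.

Write the points of $V$ as $t\prod_{\alpha>0}x_\alpha(u_\alpha)\,\delta$, where the $x_\alpha$ parametrize the root subgroups and the order of the factors is fixed. The equation $f$ of $D$ is a nonconstant polynomial in the $u_\alpha$ and an eigenvector for $T^\delta$. So for all monomials $\prod u_\alpha^{m_\alpha}$ occurring in $f$, the sums $\sum m_\alpha\alpha$ restrict to the same linear form $\gamma$ on $(X_*(T)\otimes\mathbb R)^\delta$. We have $\gamma\neq0$, since $\langle\gamma,2\rho^\vee\rangle>0$.

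Let $\lambda$ be the sum of the fundamental coweights indexed by $O$. By the assumption on $\delta$, the group $W^\delta$ acts on $(X_*(T)\otimes\mathbb R)^\delta$ as an irreducible reflection group. So the vectors $v\lambda$, $v\in W^\delta$, span this space and have sum zero. Hence there is $v\in W^\delta$ with
$$\langle\gamma,v\lambda\rangle<0.$$
The longest element of $vW_J$ is also fixed by $\delta$ and has the same effect on $\lambda$. So we may assume that $vs<v$ for all $s\in J$.

By Lemma \ref{lem:total}(3), there is a point $z=(tu\delta,B_\bullet)\in\CZ_{\beta'}$ with $B_0={}^{\dot v}B$. Let $P_J\supseteq B$ be the parabolic subgroup of type $J$. All terms of $B_\bullet$ lie in ${}^{\dot v}P_J$, and the last one is ${}^{tu}B_0$ because $\delta(v)=v$. So $tu\in{}^{\dot v}P_J$. This means that $u_\alpha=0$ whenever $\langle\alpha,v\lambda\rangle<0$. Every monomial of $f$ involves such an $\alpha$, since $\langle\gamma,v\lambda\rangle<0$. Thus $f(tu\delta)=0$.

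Now regard $f$ as a function on $\overline\CZ_\beta$, and $z$ as a point of $\overline\CZ_\beta$. At $z$ we have $B_{j-1}=B_j$ exactly when $s_j\in O$. Let $E$ be an irreducible component of the zero set of $f$ that contains $z$. By Lemma \ref{lem:total}(1), $\dim E\geq N+n-1$.

Suppose that $E$ does not meet $\CZ_\beta$. Then for some $j$ it lies in the closed set $\{B_{j-1}=B_j\}\cong\overline\CZ_{\beta_j}$, where $\beta_j$ is $\beta$ without its $j$-th letter. Since $z\in E$, we have $s_j\in O$. Another letter of $\beta$ lies in $O$, so $\supp_\delta(\beta_j)=\BS$. By Lemma \ref{lem:total}, $\overline\CZ_{\beta_j}$ is irreducible of dimension $N+n-1$, and so it equals $E$. But it maps onto $V$ by \eqref{eq:constant}, while $E$ maps into $D$. This contradiction shows that $E$ meets $\CZ_\beta$.
\end{proof}

\begin{proposition}\label{prop:irreducible}
Assume that $\delta$ is transitive on the components of the Dynkin diagram. Let $\beta$ be a terminal word of length $n>r$ and let $y\in G\delta$ be regular. Then $\CY_{\beta,y}$ is irreducible.
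\end{proposition}

\begin{proof}
We may assume that $y\in V$. Put $Y=\CY_{\beta,y}$. By Lemma \ref{lem:smooth}(2), the map $\CZ_\beta\to V$ is smooth. So $Y$ is smooth, and $\Irr Y$ is its set $\pi_0(Y)$ of connected components. Moreover $\CZ_\beta$ is smooth, and it is irreducible by Lemma \ref{lem:total}(2).

Let $\mathbf Z$ be the scheme-theoretic stabilizer of $y$ in $H$, so that $\Omega=H/\mathbf Z$ is the open orbit in $V$. Let $\mathbf Z'$ be the kernel of the action of $\mathbf Z$ on $\pi_0(Y)$. It is an open and closed subgroup scheme. The finite group $\Gamma=\mathbf Z/\mathbf Z'$ is abelian by Lemma \ref{lem:orbit}, and it is transitive on $\pi_0(Y)$ by Lemma \ref{lem:fiber}. So it acts simply transitively, and we must show that $\Gamma=1$.

The variety $\widetilde\Omega=H/\mathbf Z'$ is a connected \'etale Galois cover of $\Omega$ with group $\Gamma$. Choosing a component of $Y$ gives a morphism
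$$\pi_\beta^{-1}(\Omega)=H\times^{\mathbf Z}Y\longrightarrow H\times^{\mathbf Z}\pi_0(Y)\cong\widetilde\Omega$$
over $\Omega$. We obtain inclusions of function fields
$$\sfK(V)\subseteq\sfK(\widetilde\Omega)\subseteq\sfK(\CZ_\beta).$$
Let $\nu\colon\widetilde V\to V$ be the normalization of $V$ in $\sfK(\widetilde\Omega)$. Then $\widetilde V$ is an irreducible affine variety, $\nu$ is finite of degree $|\Gamma|$, and the action of $H$ on $\widetilde\Omega$ extends to $\widetilde V$.

We claim that $\nu$ is \'etale. It is \'etale over $\Omega$. Let $D$ be a component of $V\setminus\Omega$ of codimension one in $V$. It is stable under the connected group $H$, so its preimage in $\CZ_\beta$ is nonempty by Lemma \ref{lem:divisor}. Let $E$ be a component of this preimage. Since $\CZ_\beta\to V$ is smooth, $E$ is a divisor that dominates $D$, the equation of $D$ is a uniformizer along $E$, and $\sfK(E)$ is separable over $\sfK(D)$. So the restriction to $\sfK(\widetilde\Omega)$ of the valuation of $E$ has ramification index one and separable residue extension over the valuation of $D$. Thus $\nu$ is \'etale at the generic point of one divisor above $D$. As $\Gamma$ permutes these divisors transitively, the same holds for all of them. Hence $\nu$ is \'etale in codimension one. By purity of the branch locus \cite[X, Th\'eor\`eme 3.1]{SGA1}, a finite dominant morphism from a normal variety to a smooth variety with this property is \'etale. This proves the claim.

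Let $\BG_m$ act through $2\rho^\vee$. It acts linearly on $V$ with positive weights, so it fixes $t\delta$ and $\sfK[V]^{\BG_m}=\sfK$. Taking the weight zero part of an integral equation shows that the domain $\sfK[\widetilde V]^{\BG_m}$ is integral over $\sfK$, hence equal to $\sfK$. On an affine $\BG_m$-variety, invariant functions separate fixed points. So $\widetilde V$ has at most one fixed point. But $\nu^{-1}(t\delta)$ has $|\Gamma|$ points by the claim, and they are all fixed. Hence $\Gamma=1$.
\end{proof}

We can now prove Theorem \ref{thm:intro}, together with its extension to arbitrary words, that is, to positive braids.

\begin{theorem}\label{thm:main}
Assume that $\delta$ is transitive on the components of the Dynkin diagram. Let $\supp_\delta(\beta)=\BS$, let $\beta\rightsquigarrow\beta'$ with $\beta'$ terminal, and let $y=h\delta$ be regular. If $\beta'$ has length greater than $r$, then $\CY_{\beta,y}$ is irreducible. If $\beta'$ has length $r$, then $A(h)$ acts simply transitively on $\Irr\CY_{\beta,y}$. In particular, Theorem \ref{thm:intro} holds.
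\end{theorem}

\begin{proof}
By Lemma \ref{lem:moves} we may replace $\beta$ by $\beta'$. Then Propositions \ref{prop:irreducible} and \ref{prop:coxeter} apply. Theorem \ref{thm:intro} is the case where $\beta$ is reduced, by Lemma \ref{lem:terminal}.
\end{proof}

Now let $G$, $\delta$ and $w$ be arbitrary, as in the introduction. Put $J=\supp_\delta(w)$, let $P\supseteq B$ be the parabolic subgroup of type $J$, and let $L\supseteq T$ be its Levi subgroup. Write $J=J_1\sqcup\dots\sqcup J_m$, where each $J_i$ is the union of a $\delta$-orbit of connected components of $J$. Accordingly $w=w_1\cdots w_m$ with $w_i\in W_{J_i}$, and $L_{\rm sc}=L_1\times\dots\times L_m$. Let
$$I(w)=\{i\colon w_i\text{ is thin in }W_{J_i}\},\qquad \CF=\{gP\in G/P\colon g^{-1}h\delta(g)\in P\}.$$
For $\phi=gP\in\CF$, let $h_\phi$ be the image of $g^{-1}h\delta(g)$ in $L$. It is well defined up to $\delta$-conjugacy. The group $A(h_\phi)$, formed in $L$, is a product of groups $A_i(h_\phi)$, one for each factor $L_i$.

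\begin{theorem}\label{thm:general}
Let $h\in G$ be $\delta$-regular and $w\in W$. Then $\CF$ is finite, each $h_\phi$ is $\delta$-regular in $L$, and
$$|\Irr\CY_{w,h,\delta}|=\sum_{\phi\in\CF}\ \prod_{i\in I(w)}|A_i(h_\phi)|.$$
\end{theorem}

\begin{proof}
We may again assume that $G$ is semisimple and simply connected. Put $y=h\delta$. By Lemma \ref{lem:fiber} for the empty word, $y$ normalizes only finitely many Borel subgroups. For $gP\in\CF$, the group ${}^gP$ is normalized by $y$, so it contains one of them. Hence $\CF$ is finite, and we may choose $g$ so that $g^{-1}yg\in tU\delta$ for some $t\in T$.

Put $\bar y=h_\phi\delta\in t(U\cap L)\delta$. It normalizes only finitely many Borel subgroups of $L$, so $Z_L(\bar y)^\circ\subseteq B\cap L$. Its orbit under $T^\delta(U\cap L)$ is the image of the $H$-orbit of $g^{-1}yg$, so it is dense in $t(U\cap L)\delta$ by Lemma \ref{lem:orbit}. The stabilizer is $Z_{B\cap L}(\bar y)$, which therefore has dimension $\dim T^\delta$. Thus $h_\phi$ is $\delta$-regular in $L$.

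The projection $G/B\to G/P$ maps $\CY_{w,h,\delta}$ into $\CF$. The fiber over $\phi$ is the Lusztig variety of $L$ attached to $w$ and $h_\phi$. This is a product of Lusztig varieties of the $L_i$, attached to the $w_i$ and to $\delta$-regular elements. Now apply Theorem \ref{thm:intro} to each factor.
\end{proof}

For $\delta=1$ the answer can be read off from root systems. Let $h=\sigma u$ be the Jordan decomposition, and conjugate so that $\sigma\in T$. Let $M=Z_G(\sigma)^\circ$, with root system $\Phi_\sigma$ and Weyl group $W_\sigma$. Let $\Phi_i$ be the root system of $L_i$. We regard $p=0$ as good.

\begin{corollary}\label{cor:split}
Let $\delta=1$ and let $h$ be regular.
\begin{enumerate}
\item Suppose that $\Phi$ is irreducible and that $w$ has full support. Then $\CY_{w,h,1}$ is irreducible if and only if $w$ is not thin, or $M$ is a Levi subgroup of a parabolic subgroup of $G$ and $p$ is good for $M$.
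\item If $p$ is good for $G$, then for every $w\in W$,
$$|\Irr\CY_{w,h,1}|=\sum_{v\in W_\sigma\backslash W/W_J}\ \prod_{i\in I(w)}\Big|\big(\BZ\Phi_i/\BZ(\Phi_i\cap v^{-1}\Phi_\sigma)\big)_{\rm tors}\Big|.$$
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume that $G$ is semisimple and simply connected. Then $Z_G(\sigma)=M$ by \cite[\S8]{Ste68}, and $u$ is a regular unipotent element of $M$. It lies in a unique Borel subgroup of $M$, with unipotent radical $U_M$, say. We have $Z_M(u)=Z(M)\times Z_{U_M}(u)$, and by a theorem of Springer, $Z_{U_M}(u)$ is connected if and only if $p$ is good for $M$; see \cite[\S4]{Spr66} and \cite[III, \S1]{SS70}. Hence
$$A(h)=\pi_0\big(Z(M)/Z(G)\big)\times\pi_0\big(Z_{U_M}(u)\big).$$
Here $Z(M)/Z(G)=\operatorname{Hom}(\BZ\Phi/\BZ\Phi_\sigma,\sfK^\times)$. So the order of the first factor is the part of $|(\BZ\Phi/\BZ\Phi_\sigma)_{\rm tors}|$ that is invertible in $\sfK$. This factor is trivial if $M$ is a Levi subgroup. Conversely, if it is trivial, then all characters in $\BZ\Phi\cap\BQ\Phi_\sigma$ are trivial on $\sigma$. Then $\Phi_\sigma=\Phi\cap\BQ\Phi_\sigma$, and $M$ is a Levi subgroup. Now (1) follows from Theorem \ref{thm:intro}.

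Let $p$ be good for $G$. Then it is good for every closed subsystem $\Psi\subseteq\Phi$, and $\BZ\Phi/\BZ\Psi$ has no $p$-torsion \cite[I, \S4]{SS70}. So
\begin{equation}\label{eq:order}
|A(h)|=|(\BZ\Phi/\BZ\Phi_\sigma)_{\rm tors}|.
\end{equation}
The fixed locus of $\sigma$ in $G/P$ is the disjoint union of the orbits $M\dot vP/P$ for $v\in W_\sigma\backslash W/W_J$. Each is a partial flag variety of $M$, on which $u$ has exactly one fixed point $\phi$. The semisimple part of $h_\phi$ is $v^{-1}(\sigma)$. So (2) follows from Theorem \ref{thm:general} and \eqref{eq:order} for the groups $L_i$.
\end{proof}

\begin{remark}
Let $G$ be simple adjoint, let $\delta=1$, and let $w$ be a Coxeter element. Suppose that $p$ is good. Let $k$ be the coefficient of a simple root $\alpha$ in the highest root, and let $\sigma$ be the value of the fundamental coweight of $\alpha$ at a primitive $k$-th root of unity. Then $\BZ\Phi_\sigma$ has index $k$ in $\BZ\Phi$. So for regular $h$ with semisimple part $\sigma$, the variety $\CY_{w,h,1}$ has exactly $k$ components. If $p$ is bad, then $\CY_{w,h,1}$ is reducible for regular unipotent $h$. Thus reducible Lusztig varieties of full support occur in every characteristic and in every type other than $A$.
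\end{remark}

\end{document}
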